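\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{#2}\!\left(\left.{#3 \atop #4}\right| #5 \right)}
\newcommand{\half}{\tfrac12}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{An inductive proof of the quadratic invariant formula\\ for dihedral Gauss hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vidunas expressed the quadratic monodromy invariant of a dihedral hypergeometric equation as a terminating double sum. This paper proves his formula by a short induction. When an exponent difference is lowered by one, the double sum and the squares of the local solutions obey the same first order relation, up to constant factors. No third order equation, summation theorem or limit is needed. In addition, a self-contained derivation of Klein's pull-back coverings for the finite dihedral groups is given.
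\end{abstract}

\section{Introduction}

Let $k,\ell$ be non-negative integers, and let $a\in\CC\setminus\ZZ$. The hypergeometric equation
\begin{equation}\label{eq:dih}
z(1-z)\,\frac{d^2y}{dz^2}+\Big(\half-k-\big(a+\ell+\tfrac32\big)z\Big)\frac{dy}{dz}
-\tfrac a2\big(\tfrac{a+1}2+\ell\big)\,y=0
\end{equation}
has the local exponent differences $k+\frac12$, $a+k+\ell$, $\ell+\frac12$ at $z=0,1,\infty$. It is called \emph{dihedral}, after its projective monodromy group. Up to a constant factor, this group preserves a quadratic form in the solutions. The central result of Vidunas \cite[Theorem 3.2]{inv} identifies the form and evaluates it as a power of $1-z$ times a double sum of $(k+1)(\ell+1)$ terms. Our aim is a simple proof of that result, which is Theorem \ref{th:main} below.

The proof in \cite{inv} rests on the generalization of Clausen's identity in \cite{gclausen}. There, three third order partial differential equations for a Kamp\'e de F\'eriet series are restricted to a line and combined into the symmetric square of the hypergeometric equation. The summation theorems of Gauss and Watson then fix a constant. Finally a term-wise limit is taken, and the infinite tail that it produces is summed. The variations indicated in \cite{gclausen} and \cite{spec} start from the same third order equation. More recently, Karp and Shukla \cite{ks} obtained a different, single series extension of Clausen's identity from Whipple's transformation, and Shvets \cite{shvets} related Clausen's identity to symmetric squares of contiguity matrices.

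The proof in Section \ref{sec:inv} uses only the hypergeometric equation and Pfaff's transformation. It reduces the formula, one unit of $k+\ell$ at a time, to $\cos^2+\sin^2=1$. The step is a first order relation between contiguous squares. Two classical ideas enter here: the factorization of the equation by ladder operators \cite{ih}, and the multiplication trick behind Sonine's theorem \cite[\S7.31]{szego}. The new observations are that the double sum satisfies the same relation term by term, and that the relation leaves no constant of integration to be computed.

A second topic of \cite{inv} is Klein's pull-back coverings for the equations with a finite monodromy group. Theorem 5.1 there is derived from an evaluation and a symmetry of Appell's $F_3$ sums, proved in \cite{dihedral} by means of Karlsson's identity and connection formulas. Section \ref{sec:klein} proves that theorem as well, replacing these inputs by one telescoping sum. It is independent of Section \ref{sec:inv}.

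\section{Preliminary facts}

As usual, $(c)_n=c(c+1)\cdots(c+n-1)$. We put
\[
\alpha=\tfrac a2,\qquad \beta=-\alpha-k-\ell,\qquad \gamma=\alpha+\beta+\half=\half-k-\ell,\qquad
x=\frac z{z-1},
\]
so that $1-x=1/(1-z)$.

\subsection{The hypergeometric equation}

Let $H(\alpha,k,\ell)$ denote the hypergeometric equation
\begin{equation}\label{eq:H}
x(1-x)\,y''+\Big(\big(\half-k\big)(1-x)-\big(\half-\ell\big)x\Big)\,y'=\alpha\beta\,y.
\end{equation}
With $\vartheta=x\,d/dx$, it reads
\begin{equation}\label{eq:Htheta}
\vartheta\big(\vartheta-k-\half\big)\,y=x\,(\vartheta+\alpha)(\vartheta+\beta)\,y.
\end{equation}
Its local basis at $x=0$ is
\[
f=\hpg21{\alpha,\ \beta}{\frac12-k}{x},\qquad
g=x^{k+\frac12}\,\hpg21{\alpha+k+\frac12,\ \beta+k+\frac12}{\frac32+k}{x}.
\]
Pfaff's transformation \cite[Theorem 2.2.5]{aar} states that
${}_2\mathrm F_1(b_1,b_2;c;z)=(1-z)^{-b_1}\,{}_2\mathrm F_1(b_1,c-b_2;c;x)$ near $z=0$. It gives
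\begin{equation}\label{eq:pfaff}
\begin{split}
\hpg21{\frac a2,\ \frac{a+1}2+\ell}{\frac12-k}{z}^2&=(1-z)^{-a}f^2,\\
z^{2k+1}\,\hpg21{\frac{a+1}2+k,\ \frac a2+k+\ell+1}{\frac32+k}{z}^2&=-(1-z)^{-a}g^2.
\end{split}
\end{equation}

\subsection{The double sum}

Define
\[
c_n=\frac{(2\alpha)_n(2\beta)_n}{(\gamma)_n},\qquad
u_\ell(q)=\frac{(-\ell)_q}{(-2\ell)_q\,q!}=\frac{\ell!\,(2\ell-q)!}{(2\ell)!\,(\ell-q)!\,q!}\quad(0\le q\le\ell),
\]
and $u_\ell(q)=0$ for other $q$. The terminating Kamp\'e de F\'eriet sum of \cite{inv} is the polynomial
\begin{equation}\label{eq:P}
\begin{split}
P&=F^{2:1;1}_{1:1;1}\!\left(\left.{a;\,-a-2k-2\ell;\,-k,-\ell\atop \frac12-k-\ell;\,-2k,-2\ell}\right|x,1-x\right)\\
&=\sum_{p=0}^k\sum_{q=0}^\ell c_{p+q}\,u_k(p)\,u_\ell(q)\,x^p(1-x)^q.
\end{split}
\end{equation}
Both $P$ and equation (\ref{eq:H}) are unchanged by the \emph{reflection} $x\mapsto1-x$, $k\leftrightarrow\ell$.

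\section{Quadratic invariants}\label{sec:inv}

In the two lemmas below we assume $\ell\ge1$. A tilde indicates that $(\alpha,k,\ell)$ is replaced by $(\alpha+1,k,\ell-1)$, which keeps $\beta$ and raises $\gamma$ by $1$. We use the first order operators
\[
L=\vartheta+2\alpha,\qquad M=(1-x)(\vartheta+2\beta)+2\ell-1,
\]
and the constants
\[
\kappa=\alpha+k+\half,\qquad
\sigma=\frac{\alpha\,(\alpha+\frac12)}{(\ell-\frac12)(k+\ell-\frac12)}.
\]

\begin{lemma}\label{lm:squares}
If $y$ solves $H(\alpha,k,\ell)$, then $v=(\vartheta+\alpha)y$ solves $H(\alpha+1,k,\ell-1)$, and
\begin{equation}\label{eq:squares}
-\alpha\kappa\,L(y^2)=M(v^2).
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, apply $\vartheta+\alpha$ to (\ref{eq:Htheta}). For the second, note that
$\vartheta(\vartheta-k-\frac12)=(\vartheta-\kappa)(\vartheta+\alpha)+\alpha\kappa$ and $-\kappa=\beta+\ell-\frac12$. Hence (\ref{eq:Htheta}) says
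\[
-\alpha\kappa\,y=(1-x)(\vartheta+\beta)\,v+\big(\ell-\half\big)\,v.
\]
Multiply this by $2v$, and use $2vy=L(y^2)$ and $2v\,(\vartheta+\beta)v=(\vartheta+2\beta)(v^2)$.
\end{proof}

\begin{lemma}\label{lm:sum}
The double sum satisfies $LP=-\sigma M\wt P$.
\end{lemma}

\begin{proof}
Write $w=1-x$ and $n=p+q$. Since $\vartheta(x^pw^q)=n\,x^pw^q-q\,x^pw^{q-1}$, we have
\begin{align*}
L(x^pw^q)&=(n+2\alpha)\,x^pw^q-q\,x^pw^{q-1},\\
M(x^pw^q)&=(n+2\beta)\,x^pw^{q+1}+(2\ell-1-q)\,x^pw^q.
\end{align*}
Applied term by term, these formulas express $LP$ and $M\wt P$ as combinations of $u_k(p)\,x^pw^q$ with $0\le p\le k$, $0\le q\le\ell$. The respective coefficients are
\begin{align*}
X&=(n+2\alpha)\,c_n\,u_\ell(q)-(q+1)\,c_{n+1}\,u_\ell(q+1),\\
Y&=(n-1+2\beta)\,\wt c_{n-1}\,u_{\ell-1}(q-1)+(2\ell-1-q)\,\wt c_n\,u_{\ell-1}(q),
\end{align*}
where the term with $\wt c_{n-1}$ is absent if $q=0$. With $h=u_\ell(q)/(2\ell-q)$, the factorial form of $u_\ell$ gives
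\begin{align*}
u_\ell(q)&=\big(q+2(\ell-q)\big)h, & u_{\ell-1}(q-1)&=(4\ell-2)\,q\,h,\\
(q+1)\,u_\ell(q+1)&=(\ell-q)\,h, & (2\ell-1-q)\,u_{\ell-1}(q)&=(4\ell-2)(\ell-q)\,h.
\end{align*}
Therefore
\begin{align*}
X/h&=q\,(n+2\alpha)\,c_n+(\ell-q)\big(2(n+2\alpha)\,c_n-c_{n+1}\big),\\
Y/\big((4\ell-2)h\big)&=q\,(n-1+2\beta)\,\wt c_{n-1}+(\ell-q)\,\wt c_n.
\end{align*}
Put $\rho=2\alpha(2\alpha+1)/\gamma$. Then
\begin{align*}
(n+2\alpha)\,c_n&=\frac{(2\alpha)_{n+1}(2\beta)_n}{(\gamma)_n}=\rho\,(n-1+2\beta)\,\wt c_{n-1}\qquad(n\ge1),\\
2(n+2\alpha)\,c_n-c_{n+1}&=\frac{(2\alpha)_{n+2}(2\beta)_n}{(\gamma)_{n+1}}=\rho\,\wt c_n,
\end{align*}
the second line because $2(n+\gamma)-(n+2\beta)=n+2\alpha+1$. So $X=\rho\,Y/(4\ell-2)=-\sigma Y$.
\end{proof}

\begin{theorem}[Vidunas]\label{th:main}
Let $a\in\CC\setminus\ZZ$, and let $k,\ell$ be non-negative integers. Near $z=0$,
\begin{multline}\label{eq:main}
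(1-z)^{-a}\,F^{2:1;1}_{1:1;1}\!\left(\left.{a;\,-a-2k-2\ell;\,-k,-\ell\atop \frac12-k-\ell;\,-2k,-2\ell}\right|\frac z{z-1},\frac1{1-z}\right)\\
=A\;\hpg21{\frac a2,\ \frac{a+1}2+\ell}{\frac12-k}{z}^2
-B\,z^{2k+1}\,\hpg21{\frac{a+1}2+k,\ \frac a2+k+\ell+1}{\frac32+k}{z}^2,
\end{multline}
where, with $\alpha=a/2$,
\begin{equation}\label{eq:AB}
A=\frac{(\alpha+\frac12)_\ell\,(\alpha+k+\frac12)_\ell}{(\frac12)_\ell\,(k+\frac12)_\ell},\qquad
B=\frac{(\alpha+\frac12)_k\,(\alpha+\ell+\frac12)_k\,(\alpha)_{k+\ell+1}^2}
{(\frac12)_k\,(\frac12)_{k+1}^2\,(\frac12)_\ell\,(\frac12)_{k+\ell}}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{eq:pfaff}), we have to show that the power series
\[
\Delta=P-Af^2-Bg^2
\]
in $x$ is zero. We use induction on $k+\ell$, for all $\alpha$ with $2\alpha\notin\ZZ$ at once.

\smallskip
\emph{The case $k=\ell=0$.} The substitution $x=\sin^2\phi$ turns (\ref{eq:H}) into $d^2y/d\phi^2+4\alpha^2y=0$, so $f=\cos2\alpha\phi$ and $2\alpha g=\sin2\alpha\phi$. As $P=A=1$ and $B=4\alpha^2$, we get $\Delta=0$.

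\smallskip
\emph{The case $\ell\ge1$.} The series show that $(\vartheta+\alpha)f=\alpha\wt f$ and $(\vartheta+\alpha)g=\kappa\,\wt g$. By Lemma \ref{lm:squares},
\[
L(f^2)=-\frac\alpha\kappa\,M(\wt f^{\,2}),\qquad L(g^2)=-\frac\kappa\alpha\,M(\wt g^{\,2}).
\]
Cancelling Pochhammer symbols in (\ref{eq:AB}), we find
\[
\frac A{\wt A}=\frac{(\alpha+\frac12)\,\kappa}{(\ell-\frac12)(k+\ell-\frac12)}=\frac{\sigma\kappa}\alpha,\qquad
\frac B{\wt B}=\frac{\alpha^2(\alpha+\frac12)}{\kappa\,(\ell-\frac12)(k+\ell-\frac12)}=\frac{\sigma\alpha}\kappa.
\]
Together with Lemma \ref{lm:sum} and the induction hypothesis, this gives $L\Delta=-\sigma M\wt\Delta=0$. But $L$ multiplies $x^j$ by $j+2\alpha\neq0$. Hence $\Delta=0$.

\smallskip
\emph{The case $\ell=0$, $k\ge1$.} We apply the reflection to both lemmas. The tilde now refers to $(\alpha+1,k-1,0)$. The operator $\vartheta$ becomes $\vartheta^*=(x-1)\,d/dx$, and $L,M$ become $L^*=\vartheta^*+2\alpha$ and $M^*=x(\vartheta^*+2\beta)+2k-1$. The constants become
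\[
\kappa^*=\alpha+\half,\qquad \sigma^*=\alpha\kappa^*\big/\big(k-\half\big)^2.
\]
The functions $(\vartheta^*+\alpha)f$ and $(\vartheta^*+\alpha)g$ solve $H(\alpha+1,k-1,0)$. The first is a power series with the constant term $\alpha-f'(0)=-\alpha\kappa^*/(k-\frac12)$. The second is $x^{k-1/2}$ times a power series with the constant term $-(k+\frac12)$. So they equal these constants times $\wt f$ and $\wt g$, respectively, and the lemmas give
\[
L^*(f^2)=-\sigma^*M^*(\wt f^{\,2}),\qquad
L^*(g^2)=-\frac{(k+\frac12)^2}{\alpha\kappa^*}\,M^*(\wt g^{\,2}),\qquad
L^*P=-\sigma^*M^*\wt P.
\]
Here $A=\wt A=1$ and $B/\wt B=(\alpha\kappa^*)^2\big/\big((k-\frac12)(k+\frac12)\big)^2$. Hence $L^*\Delta=-\sigma^*M^*\wt\Delta=0$, and $\Delta$ is a constant multiple of $(1-x)^{-2\alpha}$. Since $\ell=0$, we have $P(0)=1$. Thus $\Delta(0)=0$ and $\Delta=0$.
\end{proof}

\begin{remark}\rm
Every Taylor coefficient on either side of (\ref{eq:main}) is a polynomial in $a$, so the formula holds for integer $a$ as well. Its value at $z=0$ is a terminating case of Watson's ${}_3\mathrm F_2(1)$ sum, which here is a consequence of the proof.
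\end{remark}

\begin{remark}\rm
The numbers $u_k(p)$ play no role in Lemma \ref{lm:sum}. We may therefore take $\alpha,k$ to be generic complex numbers and sum in (\ref{eq:P}) over all $p\ge0$, with $u_k(p)=(-k)_p/\big((-2k)_p\,p!\big)$. For $\ell=0$, the equality $P=f^2$ is then Clausen's identity. The case $\ell\ge1$ above, with the $g^2$ term left out, extends it to $P=Af^2$ for all $\ell$. This is the generalized Clausen identity \cite[(10)]{gclausen}.
\end{remark}

\section{Klein coverings for algebraic dihedral functions}\label{sec:klein}

Let $m>1$ and $n\ge1$ be coprime integers, $\lambda=n/m$ and $d=\lambda+k+\ell$. Let $H_1$ be equation (\ref{eq:dih}) with $a=-d$. Its exponent differences are $k+\frac12$, $\ell+\frac12$, $\lambda$. The \emph{standard equation} $H_0$ is the case $k=\ell=0$, $n=1$. In terms of $t=\sqrt z$ and $\delta=t\,d/dt$, equation $H_1$ is
\begin{equation}\label{eq:t}
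\delta(\delta-2k-1)\,y=t^2(\delta-d)(\delta-d+2\ell+1)\,y.
\end{equation}
With $b_k(p)=(k+1)_p(-k)_p/(2^p\,p!)$, we define the terminating Appell sum
\begin{equation}\label{eq:G}
\begin{split}
G(t)&=t^k\,F_3\!\left(\left.{k+1,\ell+1;\,-k,-\ell\atop1+\lambda}\right|\frac{t+1}{2t},\frac{1+t}2\right)\\
&=\sum_{p=0}^k\sum_{q=0}^\ell b_k(p)\,b_\ell(q)\,t^{k-p}\,\frac{(1+t)^{p+q}}{(1+\lambda)_{p+q}}.
\end{split}
\end{equation}
Evidently $G$ is a polynomial, and $G(-1)=(-1)^k$.

The next lemma is equivalent to a formula in \cite{dihedral}. We obtain it from a finite solution of the Euler--Poisson--Darboux equation. Solutions of this kind are classical \cite{darboux}.

\begin{lemma}\label{lm:W}
The function $W(t)=(1+t)^\lambda G(t)$ solves $(\ref{eq:t})$.
\end{lemma}

\begin{proof}
Let $e_j=(s+t)^{\lambda+j}/\Gamma(\lambda+j+1)$, so that $\partial_se_j=\partial_te_j=e_{j-1}$. Put
\[
U(s,t)=\sum_{p,q}b_k(p)\,b_\ell(q)\,t^{k-p}s^{\ell-q}e_{p+q}.
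\]
Then $W(t)=\Gamma(\lambda+1)\,U(1,t)$. The operator $\partial_t^2-(2k/t)\,\partial_t$ sends $t^{k-p}e_{p+q}$ to
\[
t^{k-p}e_{p+q-2}-2p\,t^{k-p-1}e_{p+q-1}+(p-k)(p+k+1)\,t^{k-p-2}e_{p+q}.
\]
As $2(p+1)\,b_k(p+1)=(p-k)(p+k+1)\,b_k(p)$, the last two terms telescope in the sum over $p$. The same happens in the variable $s$, so
\[
\Big(\partial_t^2-\frac{2k}t\,\partial_t\Big)U=\sum_{p,q}b_k(p)\,b_\ell(q)\,t^{k-p}s^{\ell-q}e_{p+q-2}
=\Big(\partial_s^2-\frac{2\ell}s\,\partial_s\Big)U.
\]
The outer operators are $t^{-2}\,t\partial_t(t\partial_t-2k-1)$ and $s^{-2}\,s\partial_s(s\partial_s-2\ell-1)$. Since $U$ is homogeneous of degree $d$, we may replace $s\partial_s$ by $d-t\partial_t$. Setting $s=1$ gives (\ref{eq:t}).
\end{proof}

A \emph{Schwarz map} of an equation is a quotient of two independent solutions. A rational function $\Phi$ is a \emph{Klein covering} for $H_1$ if a substitution $y\mapsto\theta\cdot(y\circ\Phi)$ transforms $H_0$ to $H_1$, where $\theta$ is a product of powers of rational functions. Equivalently, $S_0\circ\Phi$ is a Schwarz map of $H_1$ for a Schwarz map $S_0$ of $H_0$. Indeed, two bases with the same quotient differ by a common factor $\theta$, and $\theta^2$ is the quotient of their Wronskians. The comparison of Schwarz maps below is Klein's method, used in \cite{inv} as well.

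\begin{theorem}[Vidunas]\label{th:klein}
The projective monodromy group of $H_1$ is dihedral of order $2m$. There are polynomials $\Theta_1,\Theta_2$ such that
\begin{equation}\label{eq:R}
(1+t)^n\,G(t)^m=\Theta_1(t^2)+t^{2k+1}\,\Theta_2(t^2).
\end{equation}
The function $\Phi(z)=z^{2k+1}\Theta_2(z)^2/\Theta_1(z)^2$ is a Klein covering for $H_1$. It has degree $(k+\ell)m+n$, and it is unique up to M\"obius transformations.
\end{theorem}

\begin{proof}
Both $W(t)$ and $W(-t)$ solve (\ref{eq:t}). They are independent, because only the second branches at $t=1$. The local exponents of (\ref{eq:t}) are $0,2k+1$ at $t=0$, they are $0,\lambda$ at $t=\pm1$, and $-d,\,2\ell+1-d$ at $t=\infty$. Two independent solutions cannot both have the larger exponent at a point. Hence $G(0)\ne0$, $\deg G=k+\ell$, and $G(t)$, $G(-t)$ have no common zero at an ordinary point. Also $G(1)\ne0$, since the exponent of $W$ at $t=1$ is an integer. It follows that $R(t)=W(t)^m$ is a polynomial of degree $D=(k+\ell)m+n$, coprime to $R(-t)$. The solution $W(t)-W(-t)$ vanishes at $t=0$, necessarily to the order $2k+1$. So $t^{2k+1}$ divides $R(t)-R(-t)$, which proves (\ref{eq:R}).

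The Schwarz map $S=W(t)/W(-t)$ changes to $1/S$ around $z=0$, and to $e^{-2\pi i\lambda}S$ around $z=1$. These substitutions generate the dihedral group of order $2m$. The invariant
\[
J(S)=\left(\frac{S^m-1}{S^m+1}\right)^{2}
\]
has degree $2m$, so it generates the field of rational invariants. From $S^m=R(t)/R(-t)$ we get $J(S)=\Phi(z)$. For $H_0$ we have $R=1+t$, and this equality says that $J$ is inverse to a Schwarz map $S_0$ of $H_0$. Hence $S=S_0\circ\Phi$ for a branch of $S_0$, and $\Phi$ is a Klein covering. As $S^m$ has degree $D$ in $t$, the function $\Phi(t^2)$ has degree $2D$. So $\deg\Phi=D$.

Any other Klein covering is $\Phi_1=J(\mu(S))$ for a M\"obius transformation $\mu$. Since $\Phi_1$ is single-valued, $J\circ\mu$ is an invariant, of degree $2m$. Therefore $J\circ\mu=\nu\circ J$ with $\nu$ of degree $1$, and $\Phi_1=\nu\circ\Phi$.
\end{proof}

\end{document}
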